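\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}

\title{The optimal saving in the perturbation threshold\\ of degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph with at least $\eps n^2$ edges, and let $H$ be an $n$-vertex $d$-degenerate graph with maximum degree at most $\Delta$, where $d\ge2$. Han, Im, Wang and Zhang proved that $G\cup G(n,n^{-1/d-\eta})$ contains $H$ with high probability for some $\eta=\eta(d,\Delta,\eps)>0$, and asked how large $\eta$ can be. For every fixed $\Delta\ge 2d$ we show that, as $\eps\to0$, the best possible value is $(1+o(1))\eps/d$ if $d\ge3$ and $(1+o(1))\eps/4$ if $d=2$. We also show that it has order $\min\{\eps,\sqrt\eps/\Delta\}$, with implied constants depending only on $d$. Finally, we obtain a polynomial saving over $n^{-1/3}$ for bounded degree planar graphs, which solves another problem of the same authors.
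\end{abstract}

\section{Introduction}

Let $G(n,p)$ be the random graph on $n$ labelled vertices whose edges are present independently with probability $p$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. How large $p$ must be for $G(n,p)$ to contain a given spanning graph $H$ is closely tied to the \emph{$1$-density}
\[
m_1(H)=\max\left\{\frac{e(H')}{v(H')-1}: H'\subseteq H,\ v(H')\ge2\right\}.
\]
If $H$ has bounded degree, then a large multiple of $n^{-1/m_1(H)}\log n$ suffices, by the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}. If $H$ is also $d$-degenerate with $d\ge2$, then $p=\omega(n^{-1/d})$ suffices, and in general this is necessary. This is due to Riordan~\cite{Rio} for $d\ge3$ and to Chen, Han and Luo~\cite{CHL} for $d=2$.

\subsection{Randomly perturbed graphs}

In the model of Bohman, Frieze and Martin~\cite{BFM}, the edges of $G(n,p)$ are added to a dense deterministic graph $G$ on the same vertex set. When $G$ has small linear minimum degree, this lowers the threshold by a logarithmic factor for Hamilton cycles~\cite{BFM} and for bounded degree spanning trees~\cite{KKS}. For powers of Hamilton cycles, B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP} found that the saving is a power of $n$. B\"ottcher, Parczyk, Sgueglia and Skokan~\cite{BPSS} determined that power for the square of a Hamilton cycle.

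Recently, Han, Im, Wang and Zhang~\cite{HIWZ} obtained a polynomial saving over $n^{-1/d}$ for all $d$-degenerate graphs of bounded degree, assuming only that $G$ has positive density. For integers $d\ge2$ and $\Delta\ge2d$ and for $0<\eps<1/2$, let $\eta^*(d,\Delta,\eps)$ be the supremum of all $\eta$ with the following property:
\begin{quote}
whenever $G$ is an $n$-vertex graph with $e(G)\ge\eps n^2$ and $H$ is an $n$-vertex $d$-degenerate graph with $\Delta(H)\le\Delta$, w.h.p.\ $G\cup G(n,n^{-1/d-\eta})$ contains a copy of $H$.
\end{quote}
(If $\Delta<2d$, then $m_1(H)$ is bounded away from $d$, and one has a polynomial saving without using $G$.) The main theorem of~\cite{HIWZ} states that $\eta^*(d,\Delta,\eps)>0$. The bound given by its proof is exponentially small in $1/\eps$, and the size of $\eta^*$ is left there as an open problem. Our first theorem determines it asymptotically.

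\begin{theorem}\label{thm:sharp}
For all integers $d\ge2$ and $\Delta\ge2d$,
\[
\lim_{\eps\to0}\frac{\eta^*(d,\Delta,\eps)}{\eps}=
\begin{cases}1/4&\text{if }d=2,\\ 1/d&\text{if }d\ge3.\end{cases}
\]
\end{theorem}

So for $d\ge3$, a deterministic graph with $\eps n^2$ edges changes the exponent from $1/d$ to $(1+\eps+o(\eps))/d$. Although the limit does not involve $\Delta$, the saving cannot be made independent of $\Delta$. Our second theorem gives its order of magnitude as a function of both parameters, and shows that the behaviour changes when $\Delta$ is about $\eps^{-1/2}$.

\begin{theorem}\label{thm:order}
Let $d\ge2$ and $\Delta\ge2d$ be integers and let $0<\eps\le1/64$. Then
\[
\frac1{100d^2}\min\left\{\eps,\frac{\sqrt\eps}{\Delta}\right\}\le\eta^*(d,\Delta,\eps)\le 64d\min\left\{\eps,\frac{\sqrt\eps}{\Delta}\right\}.
\]
\end{theorem}

In a $d$-degenerate graph $H$, any $s\ge2$ vertices span at most $1+d(s-2)$ edges, so $m_1(H)<d$ for $d\ge2$. This is all that the lower bound in Theorem~\ref{thm:order} needs.

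\begin{theorem}\label{thm:general}
Let $d\ge2$ and $\Delta\ge1$ be integers, let $0<\eps<1/2$, and put $\eta=\min\{\eps,\sqrt\eps/\Delta\}/(100d^2)$. If $G$ and $H$ are $n$-vertex graphs with $e(G)\ge\eps n^2$, $\Delta(H)\le\Delta$ and $m_1(H)<d$, then w.h.p.\ $G\cup G(n,n^{-1/d-\eta})$ contains a copy of $H$.
\end{theorem}

Planar graphs have $1$-density less than $3$ by Euler's formula. Hence we obtain a positive answer to \cite[Problem~5.1]{HIWZ}.

\begin{corollary}\label{cor:planar}
Let $\Delta\ge1$ be an integer, let $0<\eps<1/2$, and put $\eta=\min\{\eps,\sqrt\eps/\Delta\}/900$. If $G$ is an $n$-vertex graph with $e(G)\ge\eps n^2$ and $H$ is an $n$-vertex planar graph with $\Delta(H)\le\Delta$, then w.h.p.\ $G\cup G(n,n^{-1/3-\eta})$ contains a copy of $H$.
\end{corollary}

As in~\cite{HIWZ}, we choose a subgraph $F$ of $H$ to be placed in $G$, in such a way that the other edges of $H$ form a graph of smaller $1$-density, and we find those edges in $G(n,p)$ using spreadness. The difficulty is to choose $F$ without waste. For instance, if $G$ is complete bipartite with one class of size about $\eps n$, then about $\eps n$ vertices must cover all edges of $F$. This leads to our main technical result, which needs no bound on the degrees. Throughout, let
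\[
c_2=1\qquad\text{and}\qquad c_d=d\quad\text{for }d\ge3.
\]

\begin{theorem}\label{thm:delete}
Let $d\ge2$ be an integer and let $0<\delta<1/3$. Every $n$-vertex $d$-degenerate graph $H$ has a set $X$ of at most $\delta n/(c_d-3\delta)$ vertices such that $m_1(H-X)\le d-\delta$.
\end{theorem}

The constant $c_d$ is best possible. This is shown by the $d$-th power of a path for $d\ge3$, and by disjoint squares of paths on about $1/\delta$ vertices for $d=2$. The problem of deleting vertices from a degenerate graph to reach $1$-density at most $1$ is the feedback vertex set problem studied in~\cite{KLV}. For algorithmic work on reducing density by vertex deletion, also phrased in terms of supermodular functions, see~\cite{CCK}.

Section~\ref{sec:pre} contains notation and two preliminary lemmas. We prove Theorem~\ref{thm:delete} in Section~\ref{sec:delete} and the other theorems in Section~\ref{sec:main}. Section~\ref{sec:conc} lists some questions that remain open.

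\section{Notation and Preliminaries}\label{sec:pre}

\subsection{Basic notation}

For a set $R$ of vertices of a graph, $e(R)$ is the number of edges inside $R$, and $N(R)$ is the set of vertices with a neighbour in $R$. For $F\subseteq H$, the graph $H\setminus F$ is obtained from $H$ by deleting the edges of $F$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours. The $d$-th power of the $n$-vertex path is denoted by $P_n^d$. We set $m_1(H)=0$ if $v(H)\le1$. The $1$-density of a graph is the largest $1$-density of its components. We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$.

For an integer $d$, a theorem of Nash-Williams~\cite{NW} says that a graph $H$ is an edge-disjoint union of $d$ forests if and only if $m_1(H)\le d$. To lower the $1$-density it is enough to break up one of these forests.

\begin{lemma}\label{lem:forests}
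Suppose that $m_1(J)<d$ and that $J$ is a union of $d$ forests, one of which has no component with more than $k$ vertices. Then $m_1(J)\le d-1/(2k)$.
\end{lemma}

\begin{proof}
Let $S$ be a set of $s\ge2$ vertices. Then $g=d(s-1)-e(S)$ is a positive integer. Also $e(S)\le(d-1)(s-1)+s-s/k$, so $2g\ge g+1\ge s/k$. Hence $e(S)\le(d-1/(2k))(s-1)$.
\end{proof}

\subsection{Spreadness}

A random subset $A$ of a finite set $\Omega$ is \emph{$q$-spread} if $\mathbb P(S\subseteq A)\le q^{|S|}$ for all $S\subseteq\Omega$.

\begin{proposition}[{\cite[Theorem~1.6]{FKNP}}]\label{prop:FKNP}
There is an absolute constant $K_0$ with the following property. Let $A$ be a $q$-spread random subset of $\Omega$ that always has at most $r$ elements, and let $p\ge K_0q\log r$. Keep each element of $\Omega$ independently with probability $p$. Then, with probability tending to $1$ as $r\to\infty$, the resulting set contains a member of the support of $A$.
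\end{proposition}

\begin{definition}
A graph $F$ is \emph{$\xi$-embeddable} in an $n$-vertex graph $G$ if there is a procedure that assigns images to the vertices of $F$ in a fixed order, offers at least $\xi n$ choices at each step, and produces an embedding of $F$ into $G$ whichever choices are made.
\end{definition}

The next lemma is a general form of the embedding step in~\cite{HIWZ}. The count in its proof is due to Kelly, M\"uyesser and Pokrovskiy~\cite{KMP}.

\begin{lemma}\label{lem:spread}
Fix $d\ge2$, $\Delta\ge1$ and $\xi,\delta\in(0,1)$. Let $G$ and $H$ be $n$-vertex graphs with $\Delta(H)\le\Delta$. Suppose that some $F\subseteq H$ with $v(F)\le n/2$ is $\xi$-embeddable in $G$ and satisfies $m_1(H\setminus F)\le d-\delta$. Then w.h.p.\ $G\cup G(n,n^{-1/d-\delta/d^2})$ contains a copy of $H$.
\end{lemma}

\begin{proof}
Embed $F$ by making each choice uniformly at random, and extend this embedding uniformly at random to a bijection $\varphi:V(H)\to V(G)$. Let $C=\max\{1/\xi,2\mathrm e\}$. Since $(m-s)!/m!\le(\mathrm e/m)^s$ for $0\le s\le m$, any $s$ given vertices receive $s$ given images with probability at most $(C/n)^s$.

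Let $A=\varphi(E(H\setminus F))$. Consider a set $S$ of pairs of vertices of $G$, viewed as a graph with $v$ vertices, none isolated, and $c$ components. If $\mathbb P(S\subseteq A)>0$, then $|S|\le(d-\delta)(v-c)$. When $S\subseteq A$, there are at most $n^c\Delta^{v-c}$ possibilities for $\varphi^{-1}$ on the vertices of $S$. As $v\le2(v-c)$, for large $n$ we get
\[
\mathbb P(S\subseteq A)\le n^c\Delta^{v-c}(C/n)^v\le(C^2\Delta/n)^{v-c}\le(C^2\Delta/n)^{|S|/(d-\delta)}.
\]
Since $1/(d-\delta)>1/d+\delta/d^2$, Proposition~\ref{prop:FKNP} with $r=\Delta n$ shows that w.h.p.\ the random graph contains $\varphi(E(H\setminus F))$ for some possible $\varphi$. This $\varphi$ maps $F$ into $G$, so it embeds $H$ into the union.
\end{proof}

\section{Proof of Theorem~\ref{thm:delete}}\label{sec:delete}

We go through the degeneracy order from its last vertex to its first. Each step adds $\delta$ to a budget, and each deletion costs $c_d-3\delta$. Once a set that is too dense has only two unvisited vertices, we reserve the cost of one deletion for this pair. The main task is to keep the reserved pairs disjoint. Whenever two of them are about to overlap, we use the following uncrossing inequality to find a deletion that we can afford.

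Given a list of sets $R_1,\dots,R_k$, the \emph{complementary part} of $R_i$ is the set $C_i=\bigcap_{j\ne i}R_j$. We write $U_j$ for the set of elements that lie in at least $j$ sets of the list.

\begin{lemma}\label{lem:uncross}
Let $J$ be a graph with real vertex weights $w$, and let $\tau(R)=e_J(R)+\sum_{v\in R}w(v)$ for $R\subseteq V(J)$. Then $\tau$ is supermodular, that is, $\tau(R\cup S)+\tau(R\cap S)\ge\tau(R)+\tau(S)$. Moreover, if $k\ge2$ and $R_1\cap\dots\cap R_k=\emptyset$, then
\[
\sum_{i=1}^k\tau(R_i)\le\sum_{j=1}^{k-2}\tau(U_j)+\sum_{i=1}^k\tau(C_i).
\]
\end{lemma}

\begin{proof}
In both inequalities every vertex is counted equally often on the two sides, and every edge is counted at least as often on the larger side. This is clear for the first. For the second, a vertex lying in exactly $m\le k-2$ sets $R_i$ lies in exactly $m$ sets $U_j$ and in no $C_i$. A vertex lying in $k-1$ sets $R_i$ lies in $U_1,\dots,U_{k-2}$ and in exactly one $C_i$. An edge inside exactly $m\le k-2$ sets $R_i$ is inside $U_1,\dots,U_m$. An edge inside $k-1$ of them is inside $U_1,\dots,U_{k-2}$ and one $C_i$.
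\end{proof}

\subsection{Good states}

Put $\lambda=d-\delta$ and $\theta=c_d-3\delta>0$. We will use the inequalities
\begin{equation}\label{eq:theta}
\theta\le\lambda,\qquad\theta\le2\lambda-3,\qquad
\theta\le\begin{cases}\lambda-1&\text{if }d=2,\\3\lambda-6&\text{if }d\ge3.\end{cases}
\end{equation}
Let $V=V(H)$. Call $R\subseteq V$ \emph{overfull} if $R\neq\emptyset$ and $e(R)>\lambda(|R|-1)$. We must find at most $\delta n/\theta$ vertices that together meet every overfull set.

Order $V$ as $v_1,\dots,v_n$ so that each vertex has at most $d$ earlier neighbours. For $0\le t\le n$, let $V_t=\{v_1,\dots,v_t\}$ and
\[
\sigma_t(R)=e(R)-e(R\cap V_t)-\lambda|R\setminus V_t|.
\]
This function has the form required in Lemma~\ref{lem:uncross}. For a non-empty set $R$ with $R\cap V_t=Q$,
\begin{equation}\label{eq:overfull}
R\text{ is overfull}\iff\sigma_t(R)>\lambda(|Q|-1)-e(Q).
\end{equation}

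A \emph{state} is a pair $(t,X)$ with $0\le t\le n$ and $X\subseteq V$. In this state, the \emph{roots} of a set $R$ are the vertices of $R\cap V_t$. A pair of vertices is \emph{critical} if it is the root set of some overfull subset of $V\setminus X$. Let $\kappa(R)$ be the number of critical pairs disjoint from $R$. The state is \emph{good} if
\begin{itemize}
\item[(G1)] every overfull subset of $V\setminus X$ has at least two roots;
\item[(G2)] the critical pairs are pairwise disjoint;
\item[(G3)] $\sigma_t(R)+\theta\kappa(R)+\theta|X|\le\delta(n-t)$ for every $R\subseteq V\setminus X$.
\end{itemize}
The state $(n,\emptyset)$ is good, because $\sigma_n=0$ and overfull sets have at least three vertices. Fix a good state $(t,X)$ with $t$ minimum and, subject to this, with $|X|$ maximum. If $t=0$, then (G1) gives $m_1(H-X)\le\lambda$, and (G3) with $R=\emptyset$ gives $|X|\le\delta n/\theta$, as required. So we assume that $t\ge1$ and derive a contradiction.

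From now on all sets are subsets of $V\setminus X$, and $\sigma=\sigma_t$. Roots and critical pairs refer to $(t,X)$ unless another state is named. By (G1) and \eqref{eq:overfull},
\begin{equation}\label{eq:values}
\begin{aligned}
\sigma(R)&\le-\lambda&&\text{if $R$ is non-empty and has no root},\\
\sigma(R)&\le0&&\text{if $R$ has at most one root},\\
\sigma(R)&>\lambda-1&&\text{if $R$ is overfull with exactly two roots},\\
\sigma(R)&>2\lambda-3&&\text{if $R$ is overfull with exactly three roots}.
\end{aligned}
\end{equation}
In particular, supermodularity gives
\begin{equation}\label{eq:add}
\sigma(R\cup S)\ge\sigma(R)+\sigma(S)\quad\text{if $R\cap S$ has at most one root.}
\end{equation}

\subsection{Overfull sets with three roots}

We first record what the maximality of $X$ gives. For $Q\subseteq V_t\setminus X$, let $W=Q\cup(V\setminus(V_t\cup X))$. Let $Z$ be the set of vertices of $Q$ that lie in a critical pair not contained in $Q$. Define
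\[
\tau(R)=\sigma(R)-|R\cap Z|,\qquad M=\max_{R\subseteq W}\tau(R),\qquad
\cR=\{R\subseteq W:\tau(R)>M-\theta\},
\]
and let $\cD$ be the family of overfull subsets of $W$ with exactly two roots. Lemma~\ref{lem:uncross} applies to $\tau$, and so do the first two bounds in \eqref{eq:values}.

\begin{claim}\label{cl:max}
For every choice of $Q$, no vertex of $W$ lies in all members of $\cD\cup\cR$.
\end{claim}

\begin{proof}
Suppose that $y\in W$ does. We show that $(t,X\cup\{y\})$ is good, contrary to the choice of $X$. Properties (G1) and (G2) are inherited. As $y$ lies in every member of $\cD$, each critical pair of the new state is an old critical pair that is not contained in $Q$.

Let $R$ avoid $y$, and let $\kappa'(R)$ be the number of critical pairs of the new state disjoint from $R$. Choose $A\subseteq W$ with $\tau(A)=M$. The set $R\cap A$ avoids $y$, so it is not in $\cR$. Supermodularity therefore gives $\tau(R\cup A)\ge\tau(R)+\theta$. Let $P_1,\dots,P_j$ be those pairs counted by $\kappa'(R)$ that meet $A$. Each meets $A$ in exactly one vertex, and this vertex lies in $Z\setminus R$. Hence
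\[
\sigma(R\cup A)\ge\sigma(R)+\theta+j.
\]
For $i=1,\dots,j$ in turn, add to $R\cup A$ an overfull set with root set $P_i$. By (G2), \eqref{eq:values} and \eqref{eq:add}, each addition increases $\sigma$ by at least $\lambda-1$. The resulting set $R'$ satisfies $\sigma(R')\ge\sigma(R)+\theta+j\lambda$ and $\kappa(R')\ge\kappa'(R)-j$. Since $\theta\le\lambda$,
\[
\sigma(R)+\theta\kappa'(R)+\theta\le\sigma(R')+\theta\kappa(R').
\]
Thus (G3) for $R'$ in the old state implies (G3) for $R$ in the new state.
\end{proof}

In the next two proofs we extend a given list of sets to a list with empty intersection, adding as few sets as possible from a given family. By minimality, each added set then has a non-empty complementary part.

\begin{claim}\label{cl:old}
If an overfull set with exactly three roots meets a critical pair, then it contains a critical pair.
\end{claim}

\begin{proof}
Suppose that $S^*$ is overfull with root set $\{q,a,b\}$, that $P=\{q,q'\}$ is critical, and that $S^*$ contains no critical pair. Take $Q=\{q,q',a,b\}$. By (G2), $P$ is the only critical pair inside $Q$, and $Z\subseteq\{a,b\}$. The family $\cD$ is non-empty, and each $S\in\cD$ has root set $P$ and satisfies $\tau(S)>\lambda-1$. By Claim~\ref{cl:max}, there are $R_q,R_{q'}\in\cR$ that avoid $q$ and $q'$, respectively.

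If all roots of a set $A$ lie in $P$, then $A\cap R_q$ has at most one root. Hence $M\ge\tau(A\cup R_q)\ge\tau(A)+\tau(R_q)$, and so
\begin{equation}\label{eq:pair}
\tau(A)<\theta\quad\text{whenever all roots of $A$ lie in $P$.}
\end{equation}
For $d=2$, taking $A\in\cD$ contradicts \eqref{eq:theta}. So let $d\ge3$.

We first show that there is a single $S\in\cD$ such that the family $\{S\}\cup\cR$ has empty intersection. Using Claim~\ref{cl:max}, extend the list $R_q,R_{q'}$ by as few members of $\cD\cup\cR$ as possible to a list with empty intersection. Say that we add $h$ members of $\cD$ and $m$ members of $\cR\setminus\cD$. It suffices to prove that $h\le1$, so suppose that $h\ge2$.

Every complementary part then lies in a member of $\cD$ and in at least one of $R_q,R_{q'}$, so it has at most one root. The complementary parts of the $h+m$ added sets lie in both $R_q$ and $R_{q'}$, so they have no root, and they are non-empty. For $j\ge m+3$, every vertex of $U_j$ lies in a member of $\cD$, so $\tau(U_j)<\theta$ by \eqref{eq:pair}. For $j\le m+2$ we use $\tau(U_j)\le M$. Lemma~\ref{lem:uncross} with $k=h+m+2$ now gives
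\[
h(\lambda-1)+(m+2)(M-\theta)<(m+2)M+(h-2)\theta-(h+m)\lambda.
\]
This says that $h(\lambda-1)<(h+m)(\theta-\lambda)\le0$, which is false. So $S$ exists.

Next, extend the list $S,S^*,R_q$ by as few members of $\cR$ as possible, say $m'$, to a list with empty intersection. The complementary parts of the added sets are non-empty subsets of $S\cap S^*\cap R_q$, which has no root. Those of $S^*$ and $R_q$ lie in $S\cap R_q$ and $S\cap S^*$, respectively, so each has at most one root. Let $C\subseteq S^*\setminus\{q\}$ be the complementary part of $S$. By Lemma~\ref{lem:uncross},
\[
\tau(S)+\tau(S^*)+(m'+1)(M-\theta)<(m'+1)M-m'\lambda+\tau(C).
\]
As $\theta\le\lambda$, it follows that
\begin{equation}\label{eq:final}
\lambda-1+\tau(S^*)-\tau(C)<\theta.
\end{equation}

If $a,b\in C$, then $C$ is not overfull, because $\{a,b\}$ is not critical. So \eqref{eq:overfull} gives
\[
\tau(S^*)-\tau(C)=\sigma(S^*)-\sigma(C)>\lambda-e(\{q,a,b\})+e(\{a,b\})\ge\lambda-2,
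\]
and \eqref{eq:final} yields $2\lambda-3<\theta$. Otherwise $C$ has at most one root, so $\tau(C)\le0$, while $\tau(S^*)\ge\sigma(S^*)-2>2\lambda-5$. Then \eqref{eq:final} yields $3\lambda-6<\theta$. Both conclusions contradict \eqref{eq:theta}.
\end{proof}

\begin{claim}\label{cl:new}
Let $S$ and $S^*$ be overfull sets, each with exactly three roots and each disjoint from all critical pairs. Then they do not have exactly two roots in common.
\end{claim}

\begin{proof}
Suppose that their root sets are $\{x,y,a\}$ and $\{x,y,b\}$ with $a\ne b$. Take $Q=\{x,y,a,b\}$. Then $Z$ and $\cD$ are empty, so $\tau=\sigma$, and $\cR$ has empty intersection by Claim~\ref{cl:max}. Choose $R_x,R_y\in\cR$ that avoid $x$ and $y$, respectively. Extend the list $S,S^*,R_x,R_y$ by as few members of $\cR$ as possible, say $m$, to a list with empty intersection. Any three of the first four sets have at most one common root, and all four have none. Hence Lemma~\ref{lem:uncross} and \eqref{eq:values} give
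\[
2(2\lambda-3)+(m+2)(M-\theta)<(m+2)M-m\lambda.
\]
So $2\lambda-3<\theta$, contrary to \eqref{eq:theta}.
\end{proof}

\subsection{Passing to the next vertex}

We finish the proof of Theorem~\ref{thm:delete} by finding a good state $(t-1,X')$, which contradicts the choice of $t$. Let $u=v_t$. If $u\notin R$, then $\sigma_{t-1}(R)=\sigma(R)$. If $u\in R$, then
\begin{equation}\label{eq:step}
\sigma_{t-1}(R)=\sigma(R)+|N(u)\cap R\cap V_{t-1}|-\lambda\le\sigma(R)+\delta-|(N(u)\cap V_{t-1})\setminus R|.
\end{equation}
By (G1), an overfull set with at most two vertices in $V_{t-1}$ either has a critical pair as its root set, or has exactly three roots, one of which is $u$.

\medskip
\noindent\textbf{Case 1: $u$ lies in a critical pair $P=\{a,u\}$.}
We show that $(t-1,X\cup\{a\})$ is good. Let $S$ be an overfull set that avoids $a$ and has at most two vertices in $V_{t-1}$. If $S$ has three roots, then it meets $P$ in $u$, and so it contains a critical pair by Claim~\ref{cl:old}. Thus $S$ contains a critical pair in either case. This pair is not $P$, so it avoids $u$ by (G2) and equals $S\cap V_{t-1}$. Therefore the new state satisfies (G1) and (G2), and its critical pairs are old critical pairs other than $P$.

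For (G3), let $R$ avoid $a$, and let $\kappa'(R)$ count the critical pairs of the new state disjoint from $R$. If $u\notin R$, then $\sigma_{t-1}(R)=\sigma(R)$ and $\kappa'(R)+1\le\kappa(R)$, so the old inequality for $R$ implies the new one. If $u\in R$, take an overfull set $S$ with root set $P$. By \eqref{eq:add}, \eqref{eq:overfull} and \eqref{eq:step},
\[
\sigma(R\cup S)\ge\sigma(R)+\lambda-e(P)\ge\sigma_{t-1}(R)+\lambda-\delta\ge\sigma_{t-1}(R)+\theta-\delta.
\]
Also $\kappa(R\cup S)=\kappa(R)\ge\kappa'(R)$. So the old inequality for $R\cup S$ implies the new one for $R$.

\medskip
\noindent\textbf{Case 2: $u$ lies in no critical pair.}
We show that $(t-1,X)$ is good. It satisfies (G1) by the observation after \eqref{eq:step}. Call a pair \emph{new} if it is critical in $(t-1,X)$ but not in $(t,X)$. For each new pair $P$ there is an overfull set $S_P$ with root set $P\cup\{u\}$. This set contains no old critical pair, so it meets none, by Claim~\ref{cl:old}. Claim~\ref{cl:new} now shows that distinct new pairs are disjoint. This proves (G2).

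For (G3), take any set $R$, and let $P_1,\dots,P_j$ be the new pairs disjoint from $R$. Add $S_{P_1},\dots,S_{P_j}$ to $R$ one at a time, and call the result $R'$. Each added set shares no root other than $u$ with the set built so far. Hence $\sigma(R')\ge\sigma(R)+j(2\lambda-3)$ by \eqref{eq:values} and \eqref{eq:add}. Moreover $\kappa(R')=\kappa(R)$. By \eqref{eq:theta} and \eqref{eq:step},
\[
\sigma_{t-1}(R)+\theta(\kappa(R)+j)\le\sigma(R')+\theta\kappa(R')+\delta.
\]
So the old inequality for $R'$ implies the new one for $R$. This completes the proof of Theorem~\ref{thm:delete}.\qed

\section{Proofs of Theorems~\ref{thm:sharp}, \ref{thm:order} and \ref{thm:general}}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:general}}

We cut a forest into small pieces by deleting a subforest $F$. We need $F$ to have bounded components and one particularly small colour class.

\begin{lemma}\label{lem:cut}
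Let $T$ be an $n$-vertex forest with $\Delta(T)\le\Delta$, let $\ell\ge1$ be an integer, and put $k=4\Delta\ell$. Then there is $F\subseteq T$ such that the components of $T\setminus F$ have at most $k$ vertices, the components of $F$ have at most $\Delta^2+1$ vertices, and $F$ has a bipartition $(X,Y)$ with
\[
|X|\le\frac{2n}k\left(1+\frac\Delta\ell\right)\qquad\text{and}\qquad|Y|\le\frac{2\Delta n}k.
\]
\end{lemma}

\begin{proof}
Root each component of $T$, and treat every vertex after its children. When we treat $v$, we give it type $0$, $1$ or $2$ and delete some of the edges to its children. Let $s(v)$ be the number of descendants of $v$, including $v$, that are then still connected to $v$. To treat $v$, put
\[
a(v)=1+\sum_{w\text{ child of }v}s(w),\qquad b(v)=1+\sum_{\substack{w\text{ child of }v\\ \text{of type 1 or 2}}}s(w),
\]
and apply the first of the following rules that fits.
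\begin{itemize}
\item If $a(v)\le k$, give $v$ type $0$ and delete nothing. Then $s(v)=a(v)$.
\item If $v$ has odd depth or $b(v)\le\ell$, give $v$ type $1$ and delete the edges to its children of type $0$. Then $s(v)=b(v)$.
\item Otherwise give $v$ type $2$ and delete the edges to all its children. Then $s(v)=1$.
\end{itemize}
Let $F$ consist of the deleted edges and their ends. Call the vertices of types $1$ and $2$ \emph{active}, and let $N$ be their number.

An active vertex $v$ has $s(v)\le\ell$ if its depth is even. Hence it has $s(v)\le1+\Delta\ell\le k/2$ if its depth is odd. So all components of $T\setminus F$ have at most $k$ vertices. Treating an active vertex $v$ cuts off $a(v)-s(v)>k/2$ vertices, and the sets cut off at different vertices are disjoint. Thus $N\le2n/k$. If $w$ is active, then by induction so are all vertices counted by $s(w)$. Treating a vertex $v$ of type $2$ therefore cuts off at least $b(v)-1\ge\ell$ active vertices. So at most $N/\ell$ vertices have type $2$.

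Vertices of type $2$ have even depth, so no two are adjacent. It follows that each component of $F$ is either a star centred at a vertex of type $1$, or a tree of height at most two whose top vertex has type $2$. In either case it has at most $\Delta^2+1$ vertices. Let $X$ consist of the vertices of $F$ that have type $1$ or have a parent of type $2$, and let $Y=V(F)\setminus X$. Every edge of $F$ joins $X$ to $Y$. Finally, $|X|\le N+\Delta N/\ell$ and $|Y|\le e(F)\le\Delta N$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $1/n\ll\xi,1/\Delta$. Let $F$ be a forest with bipartition $(X,Y)$ whose components have at most $\Delta^2+1$ vertices. Let $G$ be an $n$-vertex graph and let $B\subseteq V(G)$. Suppose that, for all $X'\subseteq V(G)$ and $Y'\subseteq B$ with $|X'|\le|X|$ and $|Y'|\le|Y|$, at least $\xi n^2$ edges of $G-(X'\cup Y')$ meet $B$. Then $F$ is $(\xi/4)$-embeddable in $G$.
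\end{lemma}

\begin{proof}
Embed the components one by one, always mapping $Y$ into $B$. Before each component, there are at least $\xi n^2$ ordered pairs $(x,y)$ of unused vertices with $xy\in E(G)$ and $y\in B$. These pairs form a bipartite graph on two copies of $V(G)$, which has a non-empty subgraph of minimum degree at least $\xi n/2$. Embed the component into this subgraph in breadth-first order, with $X$ going to the first copy and $Y$ to the second, and using no vertex of $G$ twice. Each vertex has at least $\xi n/2-\Delta^2\ge\xi n/4$ possible images.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\mu=\min\{\eps,\sqrt\eps/\Delta\}$, $\ell=\lceil10/(\Delta\mu)\rceil$ and $k=4\Delta\ell$. As $\Delta\mu<1$, we have $40/\mu\le k\le44/\mu$. Decompose $H$ into $d$ spanning forests, and apply Lemma~\ref{lem:cut} to one of them to obtain $F$, $X$ and $Y$. Lemma~\ref{lem:forests} gives $m_1(H\setminus F)\le d-\mu/100$. Moreover,
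\[
|X|\le\frac{2n}k+\frac{8\Delta^2n}{k^2}\le\frac{\eps n}{10}\qquad\text{and}\qquad|Y|\le\frac{2\Delta n}k\le\frac{\sqrt\eps\,n}{20}.
\]

We may assume that $e(G)=\lceil\eps n^2\rceil$. Let $B$ be the set of vertices of degree at most $3\sqrt\eps\,n$ in $G$. For large $n$, at most $\sqrt\eps\,n$ vertices lie outside $B$, so at least $\eps n^2/2$ edges meet $B$. Deleting $|X|$ arbitrary vertices and $|Y|$ vertices of $B$ destroys at most $|X|n+3\sqrt\eps\,n|Y|\le\eps n^2/4$ edges. By Lemma~\ref{lem:greedy}, $F$ is $(\eps/16)$-embeddable in $G$. Now apply Lemma~\ref{lem:spread} with $\delta=\mu/100$.
\end{proof}

\subsection{The lower bound in Theorem~\ref{thm:sharp}}

The set $X$ in Theorem~\ref{thm:delete} may be mapped to an independent set of $G$, so we also need $H[X]$ to have small $1$-density. This costs little when the degrees are bounded. The choice of the independent set $I$ below follows an idea in \cite[Lemma~3.1]{HIWZ}.

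\begin{lemma}\label{lem:partition}
Let $d,\Delta\ge2$ and $0<\delta\ll\gamma,1/d,1/\Delta$. Every $n$-vertex $d$-degenerate graph $H$ with $\Delta(H)\le\Delta$ has a set $X^*$ of at most $(1+\gamma)\delta n/c_d$ vertices such that both $H[X^*]$ and $H-X^*$ have $1$-density at most $d-\delta$.
\end{lemma}

\begin{proof}
Choose an integer $L$ with $\delta\ll1/L\ll\gamma,1/\Delta$. Let $X$ be given by Theorem~\ref{thm:delete}, and let $J=H[X\cup N(X)]$. Orient each edge of $J$ towards its earlier end in a degeneracy order. Let each vertex of positive out-degree choose an out-neighbour as its parent. This defines a rooted spanning forest of $J$. Split $V(J)$ according to depth modulo $L$, and let $C$ be a smallest of the $L$ classes. Then $|C|\le(\Delta+1)|X|/L$.

Go through $C$ in the degeneracy order, and put a vertex into $I$ if it has no out-neighbour in $I$. Then $I$ is independent, and each vertex of $C\setminus I$ has an out-neighbour in $I$. Let $T$ be the forest formed by those edges of $J-I$ that join a vertex outside $C$ to its parent. Its components have height less than $L$, so they have at most $\Delta^L$ vertices. Every vertex has out-degree at most $d-1$ in $(J-I)\setminus T$. As the orientation is acyclic, this graph is a union of $d-1$ forests. By Lemma~\ref{lem:forests},
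\[
m_1(J-I)\le d-1/(2\Delta^L)\le d-\delta.
\]

Put $X^*=(X\cup N(X\cap I))\setminus I$. Then $H[X^*]\subseteq J-I$. Since $I$ is independent, all neighbours of $X\cap I$ in $H$ lie in $X^*$. So $H-X^*$ consists of a subgraph of $H-X$ and some isolated vertices. Finally,
\[
|X^*|\le|X|+\Delta|C|\le\left(1+\frac{\Delta(\Delta+1)}L\right)\frac{\delta n}{c_d-3\delta}\le\frac{(1+\gamma)\delta n}{c_d}.\qedhere
\]
\end{proof}

The edges between $X^*$ and its complement need not form a forest. We can still embed them when a small set of vertices covers most edges of $G$. The proof uses dependent random choice and the greedy embedding method of Fox and Sudakov~\cite{FS}.

\begin{lemma}\label{lem:drc}
Let $0<\gamma\le1/10$ and $1/n\ll\eps\ll\gamma,1/K,1/\Delta$. Let $G$ be an $n$-vertex graph with a vertex partition $(A,B)$ such that $|A|\le K\eps n$ and at least $(1-2\gamma)\eps n^2$ edges join $A$ to $B$. Let $F$ be a bipartite graph with classes $X$ and $Y$ and no isolated vertices, where $\Delta(F)\le\Delta$ and $|X|\le(1-5\gamma)\eps n$. Then $F$ is $\gamma\eps$-embeddable in $G$.
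\end{lemma}

\begin{proof}
Let $B'$ be the set of vertices of $B$ with at least $(1-3\gamma)\eps n$ neighbours in $A$. Counting edges gives $|B'||A|\ge\gamma\eps n^2$, so $|B'|\ge\gamma n/K$. Call a tuple in $A^\Delta$ \emph{bad} if its entries have fewer than $\sqrt\eps\,n$ common neighbours in $B$. By averaging, there is $v\in B'$ such that $A'=N(v)\cap A$ contains at most $(K/\gamma)\sqrt\eps\,|A|^\Delta$ bad tuples. Put $m=|A'|$ and $\beta=\gamma/\Delta$. Since $|A|\le2Km$ and $\eps$ is small, $(A')^\Delta$ contains fewer than $(\beta m)^\Delta$ bad tuples.

For $0\le j\le\Delta$, call a tuple in $(A')^j$ \emph{safe} if it is an initial segment of fewer than $(\beta m)^{\Delta-j}$ bad tuples in $(A')^\Delta$. The empty tuple is safe. A safe tuple of length less than $\Delta$ has fewer than $\beta m$ unsafe extensions by one entry. Every safe tuple extends to a tuple that is not bad, so its entries have at least $\sqrt\eps\,n$ common neighbours in $B$.

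Embed $X$ into $A'$ one vertex at a time. For each $y\in Y$, list the images of the embedded neighbours of $y$ in order of embedding, and keep this tuple safe. The number of choices at each step is at least
\[
m-\Delta\beta m-|X|\ge(1-\gamma)(1-3\gamma)\eps n-(1-5\gamma)\eps n\ge\gamma\eps n.
\]
Then embed $Y$ into $B$. As $|Y|\le\Delta\eps n$, each of its vertices has at least $\sqrt\eps\,n-\Delta\eps n\ge\gamma\eps n$ possible images.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
Fix $0<\gamma\le1/10$, let $1/n\ll\eps\ll\gamma,1/\Delta$, and put
\[
\delta=(1-6\gamma)c_d\eps\qquad\text{and}\qquad K=24d\Delta.
\]
Let $G$ and $H$ be as in the definition of $\eta^*$. We find $F\subseteq H$ with $v(F)\le n/2$ that is $(\gamma\eps/4)$-embeddable in $G$ and satisfies $m_1(H\setminus F)\le d-\delta$. Lemma~\ref{lem:spread} then gives $\eta^*\ge(1-6\gamma)c_d\eps/d^2$. As $\gamma$ is arbitrary, this is the required bound.

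\medskip
\noindent\textbf{Case 1: $e(G-A)\ge\gamma\eps n^2$ for every set $A$ of at most $K\eps n$ vertices.}
Let $\ell=\lfloor1/(8\Delta\delta)\rfloor$ and $k=4\Delta\ell$, so that $1/(4\delta)\le k\le1/(2\delta)$. Decompose $H$ into $d$ spanning forests, and apply Lemma~\ref{lem:cut} to one of them to obtain $F$. Then $m_1(H\setminus F)\le d-\delta$ by Lemma~\ref{lem:forests}, and $v(F)\le6\Delta n/k\le24\Delta\delta n\le K\eps n$. So Lemma~\ref{lem:greedy} applies with $B=V(G)$ and $\xi=\gamma\eps$.

\medskip
\noindent\textbf{Case 2: $e(G-A)<\gamma\eps n^2$ for some set $A$ of at most $K\eps n$ vertices.}
At most $K^2\eps^2n^2\le\gamma\eps n^2$ edges lie inside $A$, so at least $(1-2\gamma)\eps n^2$ edges join $A$ to its complement. Let $X^*$ be given by Lemma~\ref{lem:partition}, and let $F$ consist of the edges of $H$ with exactly one end in $X^*$, together with their ends. Then $H\setminus F$ is the disjoint union of $H[X^*]$ and $H-X^*$, so $m_1(H\setminus F)\le d-\delta$. Also $|X^*|\le(1+\gamma)(1-6\gamma)\eps n\le(1-5\gamma)\eps n$ and $v(F)\le(\Delta+1)\eps n$. By Lemma~\ref{lem:drc}, $F$ is $\gamma\eps$-embeddable in $G$.
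\end{proof}

\subsection{The upper bounds}

The first two constructions below use an unbalanced complete bipartite graph, the standard obstruction in this model since~\cite{BFM}. The count in (ii) is the one used for tilings in~\cite{BTW}, and the same exponent occurs for the square of a Hamilton cycle~\cite{BPSS}. The third construction uses a clique instead, and accounts for the dependence on $\Delta$.

\begin{proposition}\label{prop:upper}
Let $d\ge2$, $\Delta\ge2d$ and $0<\eps\le1/64$. Put $\alpha=\eps+2\eps^2$ and $k=\lceil1/\alpha\rceil-1$. Then
\begin{itemize}
\item[(i)] $\eta^*(d,\Delta,\eps)\le\dfrac{\alpha}{d(1-2\alpha)}\le\dfrac{3\eps}d$;
\item[(ii)] $\eta^*(2,\Delta,\eps)\le\dfrac1{4k-6}$;
\item[(iii)] $\eta^*(d,\Delta,\eps)\le\dfrac{64d\sqrt\eps}{\Delta}$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $p=n^{-1/d-\eta}$. By Markov's inequality, for a fixed graph $J$,
\begin{equation}\label{eq:markov}
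\text{if $(1/d+\eta)e(J)>v(J)-1$, then w.h.p.\ $G(n,p)$ has $o(n)$ copies of $J$.}
\end{equation}
For (i) and (ii), let $G$ be complete bipartite with classes $A$ and $B$, where $|A|=\lfloor\alpha n\rfloor$. Since $\alpha(1-\alpha)>\eps$, we have $e(G)\ge\eps n^2$ for large $n$.

(i) Let $H=P_n^d$. It is $d$-degenerate, has maximum degree at most $2d$, and has at least $dn-d^2$ edges. In any embedding of $H$, at least $d(1-2\alpha)n-d^2$ edges lie inside $B$, and these must come from $G(n,p)$. Take a union bound over the preimage of $B$ and its bijections with $B$. The probability that $G\cup G(n,p)$ contains $H$ is at most
\[
2^nn^{|B|}p^{d(1-2\alpha)n-d^2}=n^{(\alpha-d\eta(1-2\alpha)+o(1))n}.
\]
This tends to $0$ if $\eta>\alpha/(d(1-2\alpha))$.

(ii) Let $d=2$, and let $H$ consist of $\lfloor n/k\rfloor$ disjoint copies of $P_k^2$ and some isolated vertices. Since $1/k>\alpha$, every embedding of $H$ places $\Omega(n)$ of these copies inside $B$, and hence in $G(n,p)$. As $P_k^2$ has $2k-3$ edges, \eqref{eq:markov} shows that w.h.p.\ there is no embedding if
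\[
\eta>\frac{k-1}{2k-3}-\frac12=\frac1{4k-6}.
\]

(iii) Let $t=\lfloor\Delta/d\rfloor\ge\Delta/(2d)$ and $\ell=\lfloor1/(8\sqrt\eps)\rfloor\ge1/(16\sqrt\eps)$. It suffices to show that $\eta^*\le2/(t\ell)$. This follows from (i) if $t\ell<d$, so assume that $t\ell\ge d$.

For $s\ge1$, define $J_s$ as follows. Start with $d$ independent vertices $b_1,\dots,b_d$, and attach $s$ disjoint \emph{arms}. An arm consists of $\ell$ new vertices $w_1,\dots,w_\ell$, each joined to the $d$ vertices just before it in the sequence $b_1,\dots,b_d,w_1,\dots,w_\ell$. Then $J_s$ is $d$-degenerate and has $d+s\ell$ vertices and $ds\ell$ edges. Also $\Delta(J_t)\le\max\{2d,dt\}\le\Delta$.

Let $H$ consist of $\lfloor n/(d+t\ell)\rfloor$ disjoint copies of $J_t$ and some isolated vertices. Let $G$ consist of a clique on $\lfloor\frac32\sqrt\eps\,n\rfloor$ vertices and some isolated vertices, so that $e(G)\ge\eps n^2$ for large $n$. The graph $H$ has at least $n/(2\ell)-t\ge4\sqrt\eps\,n-t$ arms. In any embedding of $H$, the proportion of arms that meet the clique is therefore at most $3/8+o(1)$. So at least a fifth of the copies of $J_t$ have $s=\lceil t/2\rceil$ arms that avoid the clique. No edge of $G$ meets such an arm, so $G(n,p)$ contains $\Omega(n)$ copies of $J_s$. If $\eta\ge2/(t\ell)$, then $(1/d+\eta)ds\ell\ge s\ell+d>v(J_s)-1$, and by \eqref{eq:markov} w.h.p.\ there is no embedding.
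\end{proof}

As $\eps\to0$, the first bound in (i) is $(1+O(\eps))\eps/d$, and the bound in (ii) is $(1+O(\eps))\eps/4$. This completes the proof of Theorem~\ref{thm:sharp}. Theorem~\ref{thm:order} follows from (i), (iii) and Theorem~\ref{thm:general}.

\section{Concluding Remarks}\label{sec:conc}

We have determined $\eta^*(d,\Delta,\eps)$ up to a factor $1+o(1)$ for fixed $\Delta$ and $\eps\to0$, and up to a factor depending only on $d$ for all $\Delta\ge2d$ and $\eps\le1/64$. We have not found its exact value for a fixed $\eps$. Also, our proof of Theorem~\ref{thm:sharp} requires $\eps$ to be very small in terms of $\Delta$, while Theorem~\ref{thm:order} leaves room for a much wider range.

\begin{problem}
For fixed $d$, does the asymptotic formula in Theorem~\ref{thm:sharp} hold whenever $2d\le\Delta=o(\eps^{-1/2})$?
\end{problem}

The graph $P_n^3$ is planar and has maximum degree at most $6$. So the proof of Proposition~\ref{prop:upper}(i) shows that, for fixed $\Delta\ge6$, the best $\eta$ in Corollary~\ref{cor:planar} is at most $(1+o(1))\eps/3$. The linear dependence on $\eps$ in that corollary is therefore optimal. We do not know the constant, since the proof of Theorem~\ref{thm:delete} relies on a degeneracy order and planar graphs need not be $3$-degenerate.

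\begin{problem}
For fixed $\Delta\ge6$, is the best possible $\eta$ in Corollary~\ref{cor:planar} equal to $(1+o(1))\eps/3$ as $\eps\to0$?
\end{problem}

\end{document}
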